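\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\def\P{\mathbb{P}}\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\F{\mathbf{F}}
\def\A{\mathfrak{A}}\def\SS{\mathfrak{S}}\def\O{\mathcal{O}}
\def\GG{\mathbf{G}}\def\mumu{\boldsymbol{\mu}}\def\kk{\Bbbk}\def\bJ{\bar{J}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\PGL{\mathrm{PGL}}\def\PSL{\mathrm{PSL}}
\def\PSp{\mathrm{PSp}}\def\GO{\mathrm{GO}}\def\SO{\mathrm{SO}}
\def\Bir{\mathrm{Bir}}\def\Aut{\mathrm{Aut}}\def\Cr{\mathrm{Cr}}\def\Cl{\mathrm{Cl}}
\def\le{\leqslant}\def\ge{\geqslant}

\title[Optimal Jordan constants for threefolds]{Optimal Jordan constants for rationally connected threefolds over fields of characteristic zero}
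\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every field $\kk$ of characteristic zero we find the best possible upper bounds for the Jordan constants and the weak Jordan constants of birational automorphism groups of rationally connected threefolds over $\kk$. We also find the best bound for the Jordan constants of non-rational threefolds, and compute the Jordan constant of the Cremona group of rank $3$ over every field of characteristic zero that contains $\sqrt5$ or $\sqrt{-3}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Jordan property}
For a finite group $G$, let $J(G)$ be the smallest index of a normal abelian subgroup, and let $\bJ(G)$ be the smallest index of an arbitrary abelian subgroup. The \emph{Jordan constant} $J(\Gamma)$ and the \emph{weak Jordan constant} $\bJ(\Gamma)$ of any group $\Gamma$ are the suprema of these numbers over its finite subgroups. The group is called \emph{Jordan} if they are finite.

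Let $\kk$ be a field of characteristic $0$. Serre \cite{Se} proved that the Cremona group $\Cr_2(\kk)=\Bir(\P^2_\kk)$ is Jordan. Prokhorov and Shramov \cite{PS16} extended this to $\Bir(X)$ for every rationally connected variety $X$; in dimensions above $3$ their argument relies on Birkar's theorem \cite{Bi21}.

\subsection{Jordan constants}
Yasinsky \cite{Ya} computed $J(\Cr_2(\kk))$ for algebraically closed fields, for $\mathbb R$ and for $\Q$, and Zaitsev \cite{Za} did so for all fields of characteristic $0$. In dimension $3$ one has the following bounds.

\begin{theorem}[{\cite[Theorem 1.2.4]{PS17}}]\label{thm:PS}
Every rationally connected threefold $X$ over $\kk$ satisfies $\bJ(\Bir(X))\le 10\,368$ and $J(\Bir(X))\le 107\,495\,424$. The first bound is attained when $\kk$ is algebraically closed and $X$ is rational.
\end{theorem}

Our main result gives the optimal form of both inequalities over each field.

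\begin{theorem}\label{thm:main}
Let $\kk$ be a field of characteristic $0$. The maxima of $J(\Bir(X))$ and $\bJ(\Bir(X))$ over all rationally connected threefolds $X$ over $\kk$ are as follows.
\[
\begin{array}{l|r|r}
 & \max J & \max\bJ\\ \hline
\sqrt5\in\kk & 1\,296\,000 & 10\,368\\
\sqrt5\notin\kk,\ \sqrt{-3}\in\kk & 25\,920 & 1296\\
\sqrt5\notin\kk,\ \sqrt{-3}\notin\kk & 5040 & 1296
\end{array}
\]
\end{theorem}

For the Cremona group itself one more invariant of the field enters.

\begin{theorem}\label{thm:Cr}
Suppose that $\sqrt5\in\kk$. Then $J(\Cr_3(\kk))=1\,296\,000$ if $-1$ is a sum of two squares in $\kk$, and $J(\Cr_3(\kk))=7200$ otherwise. If $\sqrt5\notin\kk$ and $\sqrt{-3}\in\kk$, then $J(\Cr_3(\kk))=25\,920$.
\end{theorem}

For the remaining fields, such as $\Q$, we obtain only $720\le J(\Cr_3(\kk))\le5040$; see Remark \ref{rem:open}. Our last result says that a large Jordan constant forces rationality.

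\begin{theorem}\label{thm:irr}
Let $X$ be a rationally connected threefold over $\kk$ that is not rational over $\bar\kk$. Then $J(\Bir(X))\le 10\,080$. This bound is attained if $\kk$ is algebraically closed.
\end{theorem}

All three theorems come from one statement.

\begin{definition}
Let $X$ be a rationally connected threefold over $\kk$. We call a finite subgroup $G\subset\Bir(X)$ \emph{admissible} if one of the following holds.
\begin{itemize}
\item[(A)] $J(G)\le5040$ and $\bJ(G)\le1296$.
\item[(B)] $\sqrt{-3}\in\kk$, $J(G)\le25\,920$ and $\bJ(G)\le1296$.
\item[(C)] $\sqrt5\in\kk$ and $J(G)\le7200$.
\item[(D)] $\A_5$ embeds into $\PGL_2(\kk(X))$, and $J(G)\le1\,296\,000$.
\end{itemize}
In (B) and (D) we also require that $X$ be rational over $\bar\kk$ if $J(G)>10\,080$.
\end{definition}

\begin{proposition}\label{prop:main}
Every finite subgroup of $\Bir(X)$ is admissible.
\end{proposition}

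The general strategy is taken from \cite{Pr12} and \cite{PS17}: one runs the equivariant Minimal Model Program and studies stabilizers of singular points. The bound for $J$ in Theorem \ref{thm:PS} is the square of the bound for $\bJ$. To avoid this loss we need finer information in two places. For non-Gorenstein Fano threefolds we examine how anticanonical sections vanish at the singular points. For Gorenstein ones we sharpen Namikawa's bound \cite{Na} on the number of singular points and examine the lines through a node.

In \S\ref{s:groups} and \S\ref{s:surf} we prove auxiliary results on finite groups and surfaces. Fibrations are treated in \S\ref{s:mfs}, non-Gorenstein Fano threefolds in \S\ref{s:nonGor}, and Gorenstein ones in \S\ref{s:Gor} and \S\ref{s:sing}. The proofs are completed in \S\ref{s:proof}.

\smallskip
\textbf{Notation and conventions.}
Rationally connected means geometrically rationally connected. Points, divisors and representations are considered over $\bar\kk$. For a finite group $G$ acting on a variety over $\kk$ we put $\GG=G\times\mathrm{Gal}(\bar\kk/\kk)$. We write $Z(G)$ for the center and $O_p(G)$ for the largest normal $p$-subgroup. The groups $\A_4,\SS_4,\A_5\subset\PGL_2$ are called \emph{polyhedral}; the other finite subgroups of $\PGL_2$ are cyclic or dihedral. By $\GO_n$ we denote the group of orthogonal similitudes.

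\section{Finite groups}\label{s:groups}

\subsection{Preliminaries}
Let $c(G)$ be the smallest index of a characteristic abelian subgroup of a finite group $G$. Let $\nu(G)$ be the minimum of $[G:U][G:V]$ over pairs of elementwise commuting subgroups. By the Chermak--Delgado theorem, there is a characteristic abelian subgroup $M\supset Z(G)$ with $[G:M][G:C_G(M)]=\nu(G)$, and subgroups attaining the minimum are subnormal \cite[1.44, 1.45, 2.8]{Is}. Thus for $H\subset G$ one has
\[
J(G)\le c(G)\le\nu(G)\le\min\bigl\{\bJ(G)^2,\ [G:Z(G)],\ [G:H]^2\nu(H)\bigr\}.
\]
Also, $\nu$ does not increase on passing to subgroups and quotients.

\begin{lemma}\label{l:central}
If $J(G)>\nu(G)/2$, then every normal abelian subgroup of $G$ is central.
\end{lemma}
\begin{proof}
We must have $C_G(M)=G$, so $M=Z(G)$. A larger normal abelian subgroup would have index at most $\nu(G)/2$.
\end{proof}

\begin{lemma}\label{l:72}
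Let $m\in\{6,12,72\}$ and $\bJ(G)\le m$. Then $J(G)\le m(m-2)$, that is, $J(G)$ is at most $24$, $120$ or $5040$, respectively.
\end{lemma}
\begin{proof}
Suppose not. Then Lemma \ref{l:central} applies. Let $B\supset Z=Z(G)$ be an abelian subgroup of index $n=\bJ(G)$, and put $b=[B:Z]$. Then $J(G)=nb\le n^2$.

If $b=n$, then the pair $(B,B)$ attains $\nu(G)$, so $B$ is subnormal and lies in the Fitting subgroup $F$. We get $b\,[F:B]=[F:Z]\le c(F)\le[F:B]^2$, whence $F=G$. This is impossible, since a non-abelian nilpotent group has a non-central normal abelian subgroup.

Therefore $n=m$ and $b=m-1$ is prime. The Sylow subgroup $B/Z$ of $G/Z$ is not normal, so $G/Z$ is sharply $2$-transitive of degree $m$. But $m$ is not a prime power.
\end{proof}

\subsection{Linear groups}
We use the classification of finite subgroups of $\GL_n$ for $n\le5$, due to Blichfeldt and Brauer and recalled in \cite[\S2]{PS17}. It is shown there that $\bJ(\GL_3)=72$, $\bJ(\GO_4)\le288$ and $\bJ(\GL_4)=\bJ(\GL_5)=960$.

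The primitive subgroups of $\PGL_3$ are $\A_5$, $\PSL_2(\F_7)$, $\A_6$, and the Hessian groups of orders $36$, $72$ and $216$. We call $\PSL_2(\F_7)$, $\A_6$ and the last two Hessian groups \emph{exceptional}. An exceptional group has no invariant rational curves and no orbits of length below $9$ on $\P^2$. Moreover, $(\P^2,D)$ is klt for every invariant effective $\Q$-divisor $D$ of degree $3$; see \cite{MP}.

We call a finite group $\Gamma\subset\GL_4$ \emph{icosahedral} if it has two composition factors $\A_5$. Then its maximal perfect subgroup acts as $V_1\otimes V_2$ or $V_1\oplus V_2$, where $V_1$ and $V_2$ are two-dimensional representations of the two factors of $2.\A_5\times2.\A_5$, and $J(\Gamma)\le7200$. We use the same word for subgroups of $\GL_4\times\GL_1\subset\GL_5$.

\begin{lemma}\label{l:lin}
Let $\Gamma\subset\GL_n$ be a finite group with image $\bar\Gamma\subset\PGL_n$.
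\begin{enumerate}
\item If $n=4$ and $J(\Gamma)>5040$, then $\Gamma$ is icosahedral, or $\bar\Gamma$ is one of $\PSp_4(\F_3)$, $\mumu_2^4.\A_6$, $\mumu_2^4.\SS_6$.
\item If $n=4$, $\Gamma$ is not icosahedral and $\bar\Gamma\not\cong\PSp_4(\F_3)$, then $c(\bar\Gamma)\le2520$ and $\bJ(\bar\Gamma)\le360$.
\item If $n=5$ and $J(\Gamma)>5040$, then $\bar\Gamma\cong\PSp_4(\F_3)$, or the representation splits as $4+1$ with the first summand as in \textup{(1)}, or it splits as $3+2$. In the last case the projective images are an exceptional group of order at least $168$ and one of $\SS_4$, $\A_5$.
\item Let $\Gamma$ preserve a surface of degree at most $6$ in $\P^3$, or a threefold $Y\subset\P^4$ of degree $2$, $3$ or $4$ with isolated singularities. If $J(\Gamma)>5040$, then either $\Gamma$ is icosahedral and $Y$ is not a cubic, or $Y$ is the Burkhardt quartic and $\bar\Gamma\cong\PSp_4(\F_3)$.
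\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=4$, and suppose that $\Gamma$ is not listed in (1). If $\Gamma$ is reducible, then $\nu(\Gamma)\le24\cdot60$. If it is imprimitive, then $\nu(\Gamma)\le4\cdot24^2$. If it is primitive, then $|\bar\Gamma|\le2520$. This gives (1) and the first bound in (2). The list also gives $\bJ(\bar\Gamma)\le288$ in (2), except possibly for subgroups of $\mumu_2^4.\SS_6$. That group has order $11\,520$ and contains the abelian group of $32$ matrices $\mathrm{diag}(1,i^a,i^b,\pm i^{a+b})$.

Irreducible subgroups of $\GL_5$ with $\bar\Gamma\not\cong\PSp_4(\F_3)$ have $J\le3000$. Together with $J(\GL_2)=60$ and $J(\GL_3)=360$ this gives (3).

The three non-icosahedral groups in (1) have no semi-invariants of degree below $8$. The only invariant of $\PSp_4(\F_3)\subset\GL_5$ of degree at most $4$ is the Burkhardt quartic \cite{ST}. Cubics invariant under an icosahedral group are reducible. In the case $3+2$, orbits on the invariant line have length at least $6$, so this line lies on $Y$. The tangent hyperplanes to $Y$ along it give an invariant point or rational curve for an exceptional group, which is impossible. This proves (4).
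\end{proof}

\begin{remark}\label{r:field}
Let a finite group act on a variety over $\kk$. A projective representation that is canonically attached to this action is isomorphic to its Galois conjugates. On a perfect subgroup it lifts uniquely to the universal central extension, so the character of the lift takes values in $\kk$. Hence $\sqrt5\in\kk$ if the image is icosahedral, or is $\A_5$ or $2.\A_5$ in dimension at most $3$. Likewise $\sqrt{-3}\in\kk$ if the image is $\PSp_4(\F_3)$ in $\PGL_4$ or $\PGL_5$.
\end{remark}

\subsection{Subgroups of small index}
In this subsection every group is assumed to act faithfully on a rationally connected threefold. This property passes to subgroups and quotients. By \cite[Theorem 1.5]{Pr12}, the non-abelian composition factors are among
\[
\A_5,\ \A_6,\ \A_7,\ \PSL_2(\F_7),\ \SL_2(\F_8),\ \PSL_2(\F_{11}),\ \PSp_4(\F_3).
\]
By \cite{Xu}, Sylow $p$-subgroups are abelian for $p\ge5$. Facts on subgroups of these simple groups and of their automorphism groups are taken from \cite{At}.

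\begin{lemma}\label{l:solv}
Let $H\subset G$ be a solvable subgroup of index $N\le18$, and let $J(G)>5040$.
\begin{enumerate}
\item The group $G$ has a non-trivial normal abelian subgroup.
\item If $N^2\nu(H)\le10\,080$, then $G$ is solvable, its normal abelian subgroups are central, and $1\ne Z(G)\subset H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be the solvable radical, and suppose that $Q=G/R\neq1$. A solvable subgroup of a product of two non-abelian simple groups has index at least $25$. So $Q$ is almost simple, and its socle is not $\A_7$ or $\PSp_4(\F_3)$. Thus $|Q|\le1512$, which gives (1).

In each such $Q$ the product of the orders of two commuting solvable subgroups is at most $|Q|/2$. Applying this to the images of subgroups $U,V\subset H$ attaining $\nu(H)$, we get
\[
N^2\nu(H)=[G:U][G:V]\ge2|Q|\,\nu(R)\ge2J(G).
\]
So $G$ is solvable in (2), and Lemma \ref{l:central} applies. If $Z(G)\not\subset H$, then the subgroup $HZ(G)$ gives $\nu(G)\le N^2\nu(H)/4$, a contradiction.
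\end{proof}

\begin{lemma}\label{l:sqfree}
Let $B\subset C$ be an abelian subgroup of index $n$.
\begin{enumerate}
\item For $n=7,13,14,15$ one has $c(C)\le7,13,28,90$, respectively.
\item Let $B$ be cyclic. Then $c(C)\le15$ if $n=15$, and $c(C)\le7$ if $n\le3$.
\end{enumerate}
\end{lemma}
\begin{proof}
A non-abelian $3$-group with a cyclic subgroup of index $3$ has a unique non-cyclic maximal subgroup, which is abelian. If $n\le3$ and $c(C)>7$, then $\nu(C)\le9$ forces $[C:Z(C)]=9$. For cyclic $B$ the preceding remark then gives $c(C)=3$, a contradiction.

Let $n\in\{7,13,14,15\}$. If $C$ is not solvable, then $n=15$, the solvable radical lies in $B$ and has index $60$, and $B$ maps onto $\mumu_2^2\subset\A_5$. So let $C$ be solvable. Its Fitting subgroup $F$ is the intersection of the centralizers of the factors $U$ below $F$ in a chief series through $F$. Let $U_B\subset U$ be the subgroup cut out by $B$. It is centralized by $B$, and the product of the indices $[U:U_B]$ equals $[F:F\cap B]$, which divides $n$.

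We claim that if $[U:U_B]=p$, then the image $\bar B$ of $B$ in $\GL(U)$ has order dividing $p-1$. Otherwise $\bar B$ contains a transvection, so $p\le3$. The image $\bar C$ of $C$ is irreducible, so $\bar B$ is a proper core-free subgroup, of prime index $q=n/p$. Hence $\bar C\subset\mumu_q\rtimes\mumu_{q-1}$, and $(p,q)=(2,7)$. Then two transvections over $\F_2$ have a product of order $7$, which is absurd.

Consequently $[C:F]\le n\prod(1-1/p)$, where $p$ runs through the prime divisors of $[F:F\cap B]$. The group $O_p(C)$ is abelian unless $p\le3$ is one of these primes, in which case $c(O_p(C))\le p^2$. This gives (1).

Finally, let $n=15$, let $B$ be cyclic, and let $P=O_3(C)$ be non-abelian. Then $c(P)=3$. The group $B$ centralizes $P\cap B$, and hence acts trivially on $P/(P\cap B)\subset\Aut(P\cap B)$. So $[C:F]\le5$.
\end{proof}

Suppose that $H/Z(H)\cong\A_5$, or that $H\subset\GL_3/\{\pm1\}$ has exceptional image in $\PGL_3$. Let $\Gamma(H)$ be the commutator subgroup if $H$ is not solvable, and the normal Heisenberg subgroup of order $27$ otherwise. Every non-central normal subgroup of $H$ contains $\Gamma(H)$ as a characteristic subgroup.

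\begin{lemma}\label{l:prim}
Let such a group $H$ have index $N$ in $G$, where $N\le18$ for $\A_5$ and $N\le15$ otherwise. Then $J(G)\le5040$, or $\Gamma=\Gamma(H)$ is normal in $G$.
\end{lemma}
\begin{proof}
Assume that $\Gamma$ is not normal. Then the kernel $H_0$ of the action on $G/H$ lies in $Z=Z(H)$.

Suppose first that $\Gamma$ is perfect. Let $R$ be the solvable radical of $G$, so that $R\cap H\subset Z$. Put $n=[R:R\cap H]$ and $d=N/n$. For a chief factor $U$ of $G$ below $R$, let $U_H$ be the subgroup cut out by $H$. If $\Gamma$ acts non-trivially on some $U/U_H$, then either $H/Z\cong\A_5$ and $N=|U/U_H|=16$, or $H/Z\cong\PSL_2(\F_7)$ and $N=|U/U_H|=8$. The module $U/U_H$ is irreducible, so $H$ is maximal and $G/H_0$ is an affine primitive group. Its order is at most $16\cdot60\cdot3$ or $8\cdot168$, respectively.

Otherwise the perfect group $\Gamma$ centralizes every $U$, and hence $R$. Then its image $\bar\Gamma$ in $Q=G/R$ is not normal. The image $\bar H$ is the product of $\bar\Gamma$ and an abelian group, and has index $d\le18$. Abelian subgroups of non-abelian simple groups have index at least $12$. It follows that the socle of $Q$ contains $\bar\Gamma$ and has at most two factors. If it had two, then $\bar\Gamma$ would be one of them and $Q$ would be generated by $\bar H$ and the socle, making $\bar\Gamma$ normal. So the socle is simple, and the inclusion of $\bar\Gamma$ into it is one of
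\[
\A_5\subset\A_6,\quad\A_5\subset\PSL_2(\F_{11}),\quad\PSL_2(\F_7)\subset\A_7,\quad\A_6\subset\A_7.
\]
In each case $\bar H=\bar\Gamma$ and $d\ge6$. Thus $J(G)\le d\,|\bar\Gamma|\,n^2\le5040$, unless $Q\cong\A_7$, $d=7$ and $n=2$. In that case $G=R\,C_G(R)$, so $R\cap H$ is a normal abelian subgroup of index $5040$.

Now let $H/Z$ be Hessian. It permutes the four subgroups of index $3$ in $\Gamma$ transitively. So the set $\Sigma\subset G/H$ of points moved by $\Gamma$ is either an affine plane over $\F_3$, or a union of four orbits of length $3$ with different kernels. An element of $Z$ acts on each of these orbits as a translation. It commutes with an element inverting $\Gamma/Z(\Gamma)$, so it is trivial on $\Sigma$.

Suppose that there is $z\in Z\setminus H_0$. It moves at most $5$ points in the first case, and at most $2$ in the second. A non-trivial permutation of $\Sigma$ induced by $H$ moves at least $6$ or $3$ points, respectively. Hence every conjugate of $z$ that moves a point of $\Sigma$ also moves the base point. By transitivity, all points are moved by the same number of conjugates. So a conjugate moving the base point moves all of $\Sigma$, which is absurd. Therefore $Z=H_0$ and $J(G)\le15\cdot216$.
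\end{proof}

\section{Surfaces}\label{s:surf}

\subsection{Rational surfaces}
For a finite group $\Gamma$ acting on a smooth projective surface, let $\Phi$ be the smallest index of an abelian subgroup with a fixed point. It is an equivariant birational invariant \cite[\S3.1]{PS17}. If $\Gamma$ acts faithfully on a conic $\mathcal C$ over a field $K$, then $\Gamma\subset\PGL_2(K(\mathcal C))$.

\begin{lemma}\label{l:surf}
Let $\Gamma$ act faithfully on a smooth projective geometrically rational surface $S$ over a field $K$ of characteristic $0$. Then $\Phi\le144$ unless $\Gamma$ has two composition factors $\A_5$. Moreover, one of the following holds.
\begin{itemize}
\item[(a)] $\Phi\le24$.
\item[(b)] $|\Gamma|\le1152$ and $J(\Gamma)\le648$.
\item[(c)] $\A_5\subset\PGL_2(K(S))$ and $|\Gamma|\le7200$. Here $|\Gamma|\le1440$ unless $\Gamma$ has two composition factors $\A_5$.
\end{itemize}
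\end{lemma}
\begin{proof}
We may assume that $S$ is a del Pezzo surface or an equivariant conic bundle over $K$. By \cite[\S\S3.2, 3.3]{PS17}, one has $\Phi\le144$ unless $S$ is a form of $\P^1\times\P^1$.

Del Pezzo surfaces of degree at most $5$ have at most $648$ automorphisms \cite{DI}. In degree $6$ one has $\Phi\le12$. For $\P^2$ and its blow ups in one or two points, either $\Phi\le12$ or $|\Gamma|\le360$.

For $\P^1\times\P^1$, consider the two projections to $\PGL_2$ of the subgroup preserving the rulings. If one of them is not polyhedral, we get (a). If both are polyhedral and solvable, then $|\Gamma|\le1152$ and $J(\Gamma),\Phi\le72$. If one of them is $\A_5$, then either $|\Gamma|\le120$, or the projections have different kernels. In the latter case both rulings are defined over $K$, and we get (c).

For a conic bundle, let $\Gamma_B$ be the group acting on the base, and let $\Gamma_F$ be the fiberwise subgroup. A subgroup that fixes a point and preserves each component of the fiber through it is abelian. If $\Gamma_B$ is not polyhedral, this gives $\Phi\le2\cdot12$. If $\Gamma_F$ has a characteristic cyclic subgroup of order at least $3$, it gives $\Phi\le12\cdot2$. Otherwise either $|\Gamma|\le576$, or both groups are polyhedral and one of them is $\A_5$, which gives (c).
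\end{proof}

\section{Mori fiber spaces}\label{s:mfs}

Let $X\to B$ be a $G$-Mori fiber space over $\kk$ with $\dim B>0$, obtained by the equivariant Minimal Model Program from a smooth rationally connected threefold. Let $G_B$ be the group induced on the base, and let $G_F$ be the kernel of $G\to G_B$.

\subsection{Conic bundles}
\begin{lemma}\label{l:conic}
If $\dim B=2$, then $G$ is admissible.
\end{lemma}
\begin{proof}
We apply Lemma \ref{l:surf} to $G_B$. If $G_F$ has an element of order at least $3$, then its two fixed points on the generic fiber have different multipliers. So they give two rational sections over $\bar\kk$, and $X$ is rational over $\bar\kk$.

If $G_F$ is polyhedral, then $G\subset\Aut(G_F)\times G_B$. If $G_F\cong\A_5$ or $G_B$ satisfies (c), we get (D) with $J(G)\le120\cdot7200$. Otherwise $J(G)\le6\cdot648$ and $\bJ(G)\le6\cdot144$.

Let $G_F$ be cyclic or dihedral. Then $J(G)\le2|G_B|$, and $J(G)\le|G_B|$ if $G_F$ has exponent at most $2$. In case (c) this gives (D). Otherwise, let $\tilde A\subset G$ be the preimage of an abelian subgroup $A\subset G_B$ of index $\Phi\le144$ with a fixed point.

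Suppose that $G_F$ has an element of order at least $3$. Then a subgroup of index at most $2$ in $\tilde A$ preserves one of the two sections. On a smooth model it has a fixed point on this section, and the tangent representation shows that it is abelian. So $\bJ(G)\le2\Phi$, and $J(G)\le2304$ in both cases (a) and (b).

Suppose that $G_F\subset\mumu_2^2$. Put $C=C_G(G_F)$, $u=[G:C]$ and $b=[\tilde A:\tilde A\cap C]\le\min\{u,3\}$. Since $A$ has at most two generators, the commutator subgroup of $\tilde A\cap C$ has order $\varepsilon\le2$, with $\varepsilon=1$ if $b=3$. Also, $\tilde A\cap C$ has an abelian subgroup of index $\varepsilon$. Thus $\bJ(C)\le\Phi b\varepsilon/u$ and $\bJ(G)\le4\Phi$. In case (b) we are done, and in case (a) we have $J(G)\le u\,\bJ(C)^2\le576\,b\varepsilon^2\le4608$.
\end{proof}

\subsection{Del Pezzo fibrations}
\begin{lemma}\label{l:dP}
If $\dim B=1$, then $G$ is admissible.
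\end{lemma}
\begin{proof}
Let $d$ be the degree of the generic fiber. If $d\ge5$, then $X$ is rational over $\bar\kk$. By the description of automorphisms of del Pezzo surfaces \cite{DI}, the group $G_F$ has an abelian subgroup of index at most $168$ that is normal in $G$, with two exceptions: $G_F\cong\A_6$ with $d=9$, and case (c) of Lemma \ref{l:surf} with $d=8$. For $\P^1\times\P^1$ one intersects $G_F$ with the product of characteristic abelian subgroups of its two projections.

If $G_B\cong\A_5$, we get (D), because $J(G)\le60\cdot7200$ in general and $J(G)\le60\cdot168=10\,080$ for $d\le4$.

Otherwise let $G_1\subset G$ be the preimage of a cyclic subgroup of $G_B$ of minimal index. This index is at most $6$, and $G_1$ fixes a point of $B$. By \cite[\S3]{PS16}, the smooth threefold we started from then contains a proper $G_1$-invariant rationally connected subvariety. Blowing it up and resolving, we get an invariant rational surface on a smooth model. So $G_1$ is a central cyclic extension of a group $\Gamma$ acting on this surface. In particular, $\bJ(G_1)\le\Phi$ and $c(G_1)\le\min\{|\Gamma|,\Phi^2\}$.

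If $G_F$ satisfies (c) with $d=8$, these estimates give $J(G)\le24\cdot7200$, and (D) holds. Otherwise $\Gamma$ does not have two composition factors $\A_5$, so $\bJ(G)\le6\cdot144$. If $G_B$ is cyclic or dihedral, then $J(G)\le2c(G_1)\le2880$. If $G_B$ is $\A_4$ or $\SS_4$, then $J(G)\le24\cdot168$ unless $G_F\cong\A_6$. In the last case the outer automorphism group of $G_F$ is abelian, so $\mumu_2^2\subset G_B$ lifts to a normal subgroup of $G$, and $J(G)\le2160$.
\end{proof}

\begin{remark}\label{r:fib}
By the relative Minimal Model Program, $G$ is therefore admissible whenever it preserves a rational fibration of $X$, defined over $\kk$, into geometrically rational curves or surfaces.
\end{remark}

\section{Non-Gorenstein Fano threefolds}\label{s:nonGor}

Let $G$ act faithfully on a terminal Fano threefold $X$ over $\kk$ whose set $\Omega$ of non-Gorenstein points is not empty.

\subsection{Stabilizers}
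One has $-K_X\cdot c_2(X)>0$ by \cite{IJL}, so Reid's formula \cite{Re} gives $\sum(r-1/r)<24$, the sum being taken over the basket. Hence $|\Omega|\le15$. An orbit of length at least $9$ is Galois invariant and consists of points of type $\frac12(1,1,1)$.

Let $P\in\Omega$ have index $r$, stabilizer $H=H_P$, and orbit of length $N$. A central extension of $H$ by $\mumu_r$ acts faithfully on the tangent space of the index one cover. By the classification of terminal singularities \cite{Re}, this space has dimension at most $4$, and its $\mumu_r$-eigenspaces have dimension at most $3$. So the extension embeds into $\GL_3\times\GL_1$, and $\bJ(G)\le15\cdot72<1296$. If there is a three-dimensional eigenspace and $P$ is not of type $\frac12(1,1,1)$, then the equation of the cover gives an invariant conic in the projectivization of this eigenspace. Thus there are three possibilities:
\begin{itemize}
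\item $H$ is solvable and $\nu(H)\le36$;
\item $H/Z(H)\cong\A_5$;
\item $P$ is of type $\frac12(1,1,1)$, and $H$ has exceptional image in $\PGL_3$.
\end{itemize}

\begin{lemma}\label{l:stab}
If $G$ is not admissible, then the third possibility holds for all $P\in\Omega$. Moreover, the group $\Gamma(H_P)$ is normal in $G$ and does not depend on $P$.
\end{lemma}
\begin{proof}
We have $J(G)>5040$. In the first case $N\ge12$ and $J(G)\le8100$, so $\sqrt{-3}\notin\kk$, and Lemma \ref{l:solv}(2) applies. A central element of order $3$ would have the same eigenvalues at all points of a Galois invariant orbit. They would then be the three cube roots of unity, and $H$ would be abelian, which is impossible. So $O_3(G)=1$, and the Fitting subgroup is $F=Z(G)O_2(G)$.

Since $\nu(H)>22$, either $H$ is irreducible, or $H/Z(H)\cong\SS_4$ and $N=15$. In the former case $O_2(G)\cap H$ is abelian, of index at most $4$ in $O_2(G)$. In the latter case $O_2(G)\subset H$ and $\nu(O_2(G))\le4$. Hence $[F:Z(G)]\le\nu(F)\le16$. The action on the Frattini quotient of $F/Z(G)$ embeds $G/F$ into $\GL_4(\F_2)$ as a solvable group without non-trivial normal $2$-subgroups. So $|G/F|\le72$ and $J(G)\le1152$, a contradiction.

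In the second case $N\ge10$, because $J(G)\le60N^2$. By Lemma \ref{l:prim}, the group $\Gamma=\Gamma(H)$ is normal. Put $C=C_G(\Gamma)$, so that $C\cap H=Z(H)$. If $G/C\cong\SS_5$, then $[C:Z(H)]\le7$, and $J(G)\le120\cdot36$ by Lemma \ref{l:sqfree}. Otherwise $G=\Gamma C$, and $J(G)\le60J(C)\le7200$ by Lemmas \ref{l:72} and \ref{l:sqfree}. Here $\Gamma$ has the same representation at all points of the orbit, so $\sqrt5\in\kk$ and (C) holds.

Thus the third possibility holds everywhere, and the groups $\Gamma(H_P)$ are normal by Lemma \ref{l:prim}. If $\Gamma(H_{P'})\ne\Gamma(H_P)$, then $\Gamma(H_{P'})\cap H_P$ is central in $H_P$, hence cyclic. So the orbit of $P$ has at least $9$ points. The same holds for the orbit of $P'$, which contradicts $|\Omega|\le15$.
\end{proof}

\subsection{Exceptional stabilizers}
Assume that $G$ is not admissible. Put $\Gamma=\Gamma(H_P)$, $C=C_G(\Gamma)$ and $e=[G:C]$. The group $C\cap H_P=Z(H_P)$ is cyclic; let $n_P$ be its index in $C$. Either $e\le720$, or $\Gamma\cong3.\A_6$ and $e=1440$.

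Put $V=H^0(X,-K_X)$. By \cite{Re} we have $\dim V=\frac12(-K_X)^3+3-\frac14|\Omega|$, so $V\neq0$ if $|\Omega|\le12$. Orders of vanishing at $P\in\Omega$ will be measured on the index one cover. For elements of $V$ they are odd.

Let $T_P$ be the three-dimensional representation of $\Gamma$ on linear terms at $P$. We call its isomorphism class the \emph{type} of $P$. There are four possible types for $3.\A_6$ and two otherwise. The group $\GG$ permutes them through an elementary abelian $2$-group acting freely. If this action is trivial, then
\begin{equation}\label{eq:e}
e=168,\qquad\text{or}\qquad e\le360\ \text{ and }\ \sqrt{-3}\in\kk.
\end{equation}
Under \eqref{eq:e}, no abelian subgroup of index at most $28$ in $C$ can be normal in $G$, since it would give (A) or (B).

\begin{lemma}\label{l:order}
Let $W\subset H^0(X,-mK_X)$ be a $\GG$-invariant subspace. If its elements vanish to order at least $3m$ along a $\GG$-orbit in $\Omega$ of length at least $3$, then $W=0$.
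\end{lemma}
\begin{proof}
Otherwise let $d\ge3m$ be the order of a general element of $W$ along the orbit. Let $D$ be $3/d$ times the average of the $G$-translates of its divisor. Then $-(K_X+D)$ is nef. The exceptional plane $E_P$ over a point $P$ of the orbit has log discrepancy $0$. The proper transform of $D$ cuts out on it an $H_P$-invariant divisor of degree $3$, which is klt. By inversion of adjunction, $P$ is an isolated point of the non-klt locus of $(X,D)$. But when $-(K_X+D)$ is nef, this locus has at most two connected components \cite{Bi24,FS}.
\end{proof}

\begin{lemma}\label{l:reduce}
One has $e\le720$, $n_P\ge4$ for all $P$, and $|\Omega|\le12$.
\end{lemma}
\begin{proof}
If $e=1440$, then all orbit lengths are divisible by $4$, so $V\ne0$. By Lemma \ref{l:order}, every non-zero element of $V$ has a non-zero linear term somewhere. So $V$ is the sum of the two non-trivial eigenspaces of $Z(\Gamma)\cong\mumu_3$, and $G$ interchanges them. At every point of $\Omega$ one of them vanishes to order at least $5$. Their product contradicts Lemma \ref{l:order} with $m=2$.

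Hence $e\le720$. As $J(G)\le e\,c(C)$, we have $c(C)>7$. By Lemma \ref{l:sqfree}, this gives $n_P\ge4$ and $n_P\ne7$.

Let $|\Omega|\ge13$. If $\GG$ acts non-trivially on the types, then $\Omega$ splits into two $C$-invariant halves, so $n_P=7$. Therefore \eqref{eq:e} holds. By Lemma \ref{l:sqfree}, the group $C$ is not transitive on $\Omega$, so some $n_P\le6$. If $\Gamma$ is perfect, then $G=\Gamma C$, and $J(C)\le24$ by Lemma \ref{l:72}. If $\Gamma$ is the Heisenberg group, then $J(G)\le216\cdot36$ and $\sqrt{-3}\in\kk$. In both cases $G$ is admissible, a contradiction.
\end{proof}

\begin{proposition}\label{p:nonGor}
The group $G$ is admissible.
\end{proposition}
\begin{proof}
We keep the opposite assumption. By Lemmas \ref{l:order} and \ref{l:reduce}, the space $V\ne0$ embeds into the sum of the $T_P$ over any $\GG$-orbit. So the constituents of $V$ are exactly the types that occur in $\Omega$, and $\GG$ permutes them transitively. Let $t$ be their number.

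\emph{A map to the plane.} Two $\Gamma$-embeddings of a type $T$ into $V$ give two triples of sections $u$ and $u'$. We claim that the $2\times2$ minors of $(u,u')$ vanish to order at least $6$ along $\Omega$. At a point of another type, both triples vanish to order at least $3$. At a point of type $T$, a non-trivial linear combination of $u$ and $u'$ has no linear term by Schur's lemma. It has no cubic term either, because $T$ does not occur in $\mathrm{Sym}^3T$. This is clear from the action of the center, except for $\PSL_2(\F_7)$, where $\mathrm{Sym}^3T$ is the sum of $T^\vee$ and an irreducible seven-dimensional representation. The claim follows.

By Lemma \ref{l:order}, all these minors are zero. So all copies of $T$ in $V$ define the same map $\phi\colon X\dashrightarrow\P^2$, and $C$ preserves its fibers. For $P$ of type $T$ the plane $E_P$ is a section of $\phi$. Hence a general fiber $f$ is an irreducible curve, and $C$ acts on it faithfully.

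Let $Y$ be a small $\Q$-factorialization of the blow up of $\Omega$. It is terminal and Gorenstein, hence factorial. The divisor $-K_Y$ is nef, because $H^0(Y,-K_Y)=V$ has no base points on the exceptional planes. Choose a copy of $T$ in $V$, and write $-K_Y\sim A+M$, where $M$ is its fixed part and $A$ is the class of the net defining $\phi$.

The space $H^0(Y,A)$ is a $\Gamma$-subrepresentation of $V$. If a type occurred in it twice, then $A\sim A'+M'$, where $A'$ is the net of that type and $M'$ moves in a pencil. This is impossible, as $A$ and $A'$ are $\GG$-conjugate on $X$ and so have the same degree. Thus $h^0(A)\le3t$.

\emph{The degree of the fiber.} We show that $f$ is rational or $-K_Y\cdot f\le6t-4$. If $K_Y^3=0$, then $-K_Y\cdot f\le-K_Y\cdot A^2\le K_Y^2\cdot A\le0$. Otherwise $Y$ is a weak Fano threefold. The divisor $A$ is movable, and terminal Gorenstein threefolds have no flipping contractions. So $A$ becomes nef, and hence semiample, after flops, which do not change $-K_Y\cdot f$. If $A$ is not big, then $f$ is rational. If it is big, then on the new model Kawamata--Viehweg vanishing and Riemann--Roch give
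\[
3t\ge h^0(A)\ge\chi(A)+\chi(-A)=2-\tfrac12K_Y\cdot A^2\ge2-\tfrac12K_Y\cdot f .
\]

\emph{The genus of the fiber.} We return to the original $Y$. There are at least $4(t-1)$ points $P$ whose type is not $T$, and each of their planes $E_P$ is a component of $M$. The map $E_P\dashrightarrow\P^2$ is equivariant for an exceptional group, so it is dominant. It is not linear, since the types differ. It is not birational either: by Noether's inequality, a non-linear equivariant Cremona transformation has an orbit of at most $8$ base points. So $M\cdot f\ge8(t-1)$. If $f$ is not rational, adjunction on a general member of the net bounds its geometric genus:
\[
2g(f)-2\le(K_Y+2A)\cdot f=-K_Y\cdot f-2M\cdot f\le12-10t.
\]

Let $t\ge2$. Then $f$ is rational, so $C\subset\PGL_2$. Also $n_P\le6$, so $C\not\cong\A_5$. Thus $c(C)\le6$ and $J(G)\le4320$.

Let $t=1$. Then \eqref{eq:e} holds, $\GG$ preserves the fibration $\phi$, and $g(f)\le2$. If $g(f)=0$, we apply Remark \ref{r:fib}. Otherwise, take the elements of $C$ that act on $f$ as translations if $g(f)=1$, or as powers of the hyperelliptic involution if $g(f)=2$. They form an abelian subgroup of index at most $24$ in $C$ that is normal in $G$. In every case we have a contradiction.
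\end{proof}

\section{Gorenstein Fano threefolds}\label{s:Gor}

In this section and the next, $X$ is a terminal Gorenstein Fano threefold over $\kk$ with a faithful action of $G$ such that $\Cl(X)^{\GG}$ has rank $1$. The results of \cite{Pr13,Pr15} on $G$-Fano threefolds apply, since twisting by a generic $G$-torsor turns the action of $\GG$ into a Galois action. Let $\rho$ be the Picard rank, $\iota$ the index, and $g=1-K_X^3/2$ the genus. For $\iota=2$ put $d=-K_X^3/8$.

The threefold $X$ is smoothable \cite{Na}, so these invariants are those of a smooth Fano threefold. Every $\Q$-Cartier Weil divisor on $X$ is Cartier. In particular, $\Cl(X)^\GG=\Z K_X$ if $\rho=\iota=1$. For projective models we refer to \cite{IP}, \cite{Pr19} and \cite[\S6]{PS17}.

\subsection{Low degree}
\begin{lemma}\label{l:low}
Let $\rho=1$. If $\iota\ge3$, or $\iota=2$ and $d\le3$, or $\iota=1$ and $g\le4$, then $G$ is admissible.
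\end{lemma}
\begin{proof}
For $\P^3$ we use Lemma \ref{l:lin}(2) and Remark \ref{r:field}. If $\iota=2$ and $d=1$, then $G$ fixes a smooth point, so $G\subset\GL_3$. If $|-K_X|$ has a base point, then this point is unique and singular \cite{JR}. So $G\subset\GL_4$ preserves a quadric, and Lemma \ref{l:lin}(4) and Remark \ref{r:field} apply.

Apart from the case $g=4$, the remaining threefolds are hypersurfaces in $\P^4$, double covers of $\P^3$ branched in degree $4$ or $6$, and double covers of a quadric with isolated singularities. A central extension of $G$ embeds into $\GL_4$ or $\GL_5$ by \cite[\S6.1]{PS17}, and the same two statements apply. The Burkhardt quartic is rational over $\bar\kk$, so it gives (B).

Let $g=4$, so that $X$ is cut out by a cubic on a quadric $Q\subset\P^5$ of corank at most $2$. If the corank is $1$, we apply the same two statements to the tangent space at the vertex.

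If $Q$ is smooth, then a subgroup of index at most $2$ in $G$ lies in $\PGL_4$. By Lemma \ref{l:lin}(2) we get (A), unless this subgroup is icosahedral or is $\PSp_4(\F_3)$. In these cases its maximal perfect subgroup acts on the coordinates of $\P^5$ as $3+3$, as $4+1+1$, or as a subgroup of the Weyl group of type $E_6$. There is an invariant cubic only for $4+1+1$. Modulo the equation of $Q$ it is a form in the last two coordinates, so $X$ would not be integral.

If $Q$ has corank $2$, then $G\subset\GO_4\times\GL_2$. The vertex line meets $X$ in at most three points, so the image in $\GL_2$ has an abelian subgroup of index at most $2$. If the image in $\GO_4$ is not icosahedral, then $J(G)\le2\cdot1440$ and $\bJ(G)\le2\cdot288$. The icosahedral case is excluded as before.
\end{proof}

If $\rho=\iota=1$ and $g\ge5$, then $X\subset\P^{g+1}$ is an intersection of quadrics. Indeed, otherwise the quadrics through $X$ cut out a scroll or a cone over the Veronese surface. Either gives an invariant movable Weil divisor class of degree smaller than that of $-K_X$.

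\begin{lemma}\label{l:56}
If $\rho=\iota=1$ and $g\in\{5,6\}$, then $G$ is admissible.
\end{lemma}
\begin{proof}
Let $g=5$. At a singular point of $X$ only one quadric of the net through $X$ is singular. So a general pencil in the net defines a smooth fourfold. Therefore the kernel $\Gamma$ of the action of $G$ on the net consists of diagonal matrices with entries $\pm1$; see \cite[\S A.1]{PS17}.

If $G/\Gamma\subset\PGL_3$ is primitive, then $J(G)\le360$. Otherwise it has a normal subgroup $D$ that is cyclic of index at most $60$, or abelian with two generators of index at most $6$. The group $D$ permutes the weight spaces of $\Gamma$ through an abelian subgroup of $\SS_7$. So the kernel $D_0$ of this action has index at most $12$ in $D$, and it centralizes $\Gamma$. The preimage in $G$ of $D_0$ in the first case, or of the subgroup of squares in $D_0$ in the second, is abelian. Thus $J(G)\le720$.

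Let $g=6$. A general curve section of $X$ is neither trigonal nor a plane quintic, so $X$ is a Gushel--Mukai variety \cite[\S2]{DK}. This means that it is canonically a quadric section of a codimension $2$ linear section of $\mathrm{Gr}(2,V_5)$, or a double cover of a codimension $3$ linear section. So a central extension of $G$ embeds into $\GL(V_5)$, and preserves a subspace of dimension $2$ or $3$ in $\Lambda^2V_5^\vee$.

For the non-icosahedral groups in Lemma \ref{l:lin}(3), the irreducible summands of $\Lambda^2V_5^\vee$ have dimensions $10$, or $4+6$, or $1+3+6$. In the last case the three-dimensional summand cuts out the Schubert variety of lines meeting a given line, which has codimension $2$ rather than $3$. So these groups do not occur, and we get (A) or (C).
\end{proof}

\subsection{Smooth threefolds of large degree}
\begin{lemma}\label{l:smooth}
If $X$ is smooth and $\rho=1$, then $G$ is admissible.
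\end{lemma}
\begin{proof}
If $\iota=2$ and $d=4$, then $\Aut(X)$ is an extension of a subgroup of $\SS_6$ by $\mumu_2^5$. If $d=5$, then $\Aut(X)\cong\PGL_2$; see \cite[\S7]{PS17}.

It remains to consider $\iota=1$ and $g=7,8,9,10,12$. By \cite{KPS}, the group $G$ acts faithfully on, respectively, a curve of genus $7$, the surface of lines on a smooth cubic threefold, the projectivization of a simple rank $2$ bundle on a curve of genus $3$, an abelian surface, and $\P^2$.

For $g=7$ the Hurwitz bound gives $|G|\le504$. For $g=8$ the group acts faithfully on the cubic by the tangent bundle theorem \cite{CG}, and Lemma \ref{l:lin}(4) applies. For $g=9$ the fiberwise subgroup embeds into the $2$-torsion of the Jacobian, so $J(G)\le168$. For $g=10$ we have $J(G)\le1152$, the largest order of a finite subgroup of $\GL_4(\Z)$. For $g=12$ we have $J(G)\le360$.
\end{proof}

\subsection{Large Picard rank}
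\begin{lemma}\label{l:rho}
If $\rho>1$, then $G$ is admissible.
\end{lemma}
\begin{proof}
We go through the list of \cite[Theorem 1.2 and \S6]{Pr13}, which includes singular threefolds. In each case $X$ has a finite map to a product of $\rho$ projective spaces, and $\GG$ permutes the factors transitively. Let $G_0\subset G$ be the subgroup preserving every factor.

\emph{A divisor of bidegree $(1,1)$ or $(2,2)$ in $\P^2\times\P^2$, or a double cover of the former.} Here $G_0$ is a quotient of a subgroup of $\Gamma_1\times\Gamma_2$, where the finite groups $\Gamma_i\subset\GL_3$ have isomorphic projective images. If they are solvable and not primitive, then $\bJ(G_0)\le36$ and $J(G)\le2592$. Otherwise the centers of the $\Gamma_i$ give a normal abelian subgroup of $G$. The quotient of $G_0$ by it is a subdirect product in $\Delta\times\Delta$, where $\Delta$ is isomorphic to a primitive subgroup of $\PGL_3$. The kernel of the action on one plane acts faithfully on a conic. So either the subdirect product is a diagonal and $J(G)\le720$, or it equals $\A_5\times\A_5$. In the latter case the Galois group preserves both projections, and (C) holds by Remark \ref{r:field}.

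\emph{An intersection of three divisors of bidegree $(1,1)$ in $\P^3\times\P^3$.} The group $G_0\subset\PGL_4$ preserves a four-dimensional space of cubic forms without a common factor that defines a birational map. For $\PSp_4(\F_3)$ the space of all cubics is irreducible. For an icosahedral group, an invariant four-dimensional subspace consists of multiples of a quadric, or of forms in two variables. So Lemma \ref{l:lin}(2) gives (A).

\emph{The threefold of degree $28$.} It is the graph of a birational map between two quadrics in $\P^4$ whose base scheme is a hyperplane section of the Veronese surface. This scheme spans $\P^4$ and is isomorphic to a plane conic, possibly degenerate. So $G_0\subset\PGL_3$ and $J(G)\le720$.

\emph{The threefold of degree $30$ in $(\P^2)^3$.} It maps birationally onto an irreducible divisor of bidegree $(1,1)$ in $\P^2\times\P^2$. So $G_0$ embeds into $\PGL_3$ or $\GL_2\times\GL_1$. Hence $J(G)\le6\cdot360$ and $\bJ(G)\le6\cdot72$.

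In the remaining cases $X$ maps to $(\P^1)^\rho$. Let $\bar G_0\subset\Delta^\rho$ be the image of $G_0$, where $\Delta\subset\PGL_2$ is its projection to one factor.

\emph{The threefold $(\P^1)^3$.} If $\Delta$ is solvable, then $J(G)\le6\cdot6^3$. Otherwise $G_0\cong\A_5$ and $|G|\le360$, or $G_0\cong\A_5^3$. In the last case the projections are defined over $\kk$, and we get (D).

\emph{A double cover of $(\P^1)^3$ branched in degree $(2,2,2)$, or a divisor of degree $(1,1,1,1)$ in $(\P^1)^4$.} If $\Delta$ is not polyhedral, then $\bJ(G)\le48$ or $J(G)\le384$, respectively. If $\Delta$ is polyhedral, then $\bar G_0$ acts faithfully on the product of any two factors. Indeed, otherwise the kernel contains $\mumu_2^2$. This group preserves only finitely many pairs of points on $\P^1$, and only finitely many smooth $(1,1)$-curves on $\P^1\times\P^1$. So the defining form would be a product of forms in different variables, which is impossible.

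For $\Delta\cong\A_5$ we conclude that $\bar G_0\cong\A_5$, so $J(G)\le1440$ and $\bJ(G)\le288$. For solvable $\Delta$ we get $J(G)\le24\cdot36$ in the case of the divisor. In the case of the double cover, $G$ has a central subgroup of index at most $6\cdot576$, and the quotient has an element of order $3$. So (A) holds.
\end{proof}

\section{Singular Fano threefolds of large degree}\label{s:sing}

We are left with singular threefolds with $\rho=1$, where either $\iota=2$ and $d\ge4$, or $\iota=1$ and $g\ge7$. Let $P$ be a singular point, $H\subset G$ its stabilizer, $N=[G:H]$, and $T$ the four-dimensional tangent space at $P$. The group $H$ acts faithfully on $T$ and preserves the projectivized tangent cone $Q\subset\P(T)$, which is a quadric.

\subsection{The number of singular points}
\begin{lemma}\label{l:inf}
If $\Aut(X)$ is infinite, then $G$ is admissible.
\end{lemma}
\begin{proof}
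Let $U$ be a minimal non-trivial connected algebraic subgroup normalized by $\GG$. It is a vector group, a torus, or a semisimple group. If it has no open orbit, we apply Remark \ref{r:fib} to the rational quotient. If it is commutative with an open orbit, then $G\subset U\rtimes\Aut(U)$ and $J(G)\le360$.

Let $U$ be semisimple with an open orbit. It fixes $P$. The formal germ of $X$ at $P$ is an invariant hypersurface of multiplicity $2$ in $T$, and all invariants are constant on it. So $T$ has an invariant quadratic form and no invariant vectors. Hence $U$ is $\SO_4$ or one of its factors $\SL_2$, and the germ is that of the quadric cone. Only $\SO_4$ has an open orbit on this cone. The stabilizer of a general point lies in a unique Borel subgroup. This gives a canonical fibration into rational curves over $\P^1\times\P^1$, and Remark \ref{r:fib} applies again.
\end{proof}

From now on $\Aut(X)$ is finite. The following is a variant of \cite[Theorem 13]{Na}. By $\tau_P$ we denote the Tjurina number.

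\begin{lemma}\label{l:count}
For $\iota=1$ and $g=7,8,9,10,12$, the sum of $\lceil\tau_P/2\rceil$ over all singular points is at most $18,15,12,10,6$, respectively. For $\iota=2$ one has $d=4$, and the sum is at most $3$.
\end{lemma}
\begin{proof}
Let $X^\circ$ be the smooth locus. By \cite{Na}, the deformation space of $X$ is smooth, with tangent space $H^1(X^\circ,T_{X^\circ})$, and contains smooth threefolds $X_t$. Since $\Aut(X)$ is finite, its dimension is $-\chi(T_{X_t})=18-g+h^{1,2}(X_t)$. By the tables in \cite{IP}, this gives the listed numbers, and gives $-3$ for $d=5$.

Let $\pi\colon Y\to X$ be a log resolution with exceptional divisor $E$. The sheaf $\mathcal F=\Omega^2_Y(\log E)(-E-\pi^*K_X)$ restricts to $T_{X^\circ}$, and $H^2(Y,\mathcal F)=0$ by Steenbrink's vanishing theorem \cite{St}. So $H^1(X^\circ,T_{X^\circ})$ maps onto $H^2_E(Y,\mathcal F)$. By \cite[\S\S1, 2]{FL}, the summand of the latter space at $P$ has dimension $\tau_P-b^{2,1}\ge b^{1,1}\ge b^{2,1}$, where $b^{p,q}$ are the Du Bois invariants of $P$. This dimension is therefore at least $\tau_P/2$.
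\end{proof}

\begin{lemma}\label{l:bezout}
Let $\iota=1$. Let $\Gamma\subset H$ be a central or a perfect normal subgroup of $G$. If $P$ is an isolated fixed point of $\Gamma$, then $N\le9$.
\end{lemma}
\begin{proof}
The orbit of $P$ lies in one projectivized eigenspace $\Pi\subset\P^{g+1}$ of $\Gamma$, and consists of isolated points of $X\cap\Pi$. Intersect $X$ with three general hyperplanes through $\Pi$. The refined B\'ezout theorem gives $2N\le2g-2$. For $g=12$ we use Lemma \ref{l:count} instead.
\end{proof}

\begin{lemma}\label{l:A5}
Let $\iota=1$. If $H\cong\A_5\times Z(H)$, where $\A_5$ acts on $T$ as $3+1$, and $Q$ has rank at least $3$, then \textup{(A)} holds.
\end{lemma}
\begin{proof}
We have $\bJ(G)\le18\cdot12$. Since the singularity is isolated, $P$ is an isolated fixed point of $\A_5$. By Lemmas \ref{l:prim} and \ref{l:bezout} we may assume that $N\le9$. Then $J(G)\le81\cdot60$.
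\end{proof}

\subsection{Degenerate singular points}
\begin{lemma}\label{l:degen}
If $Q$ is singular, then $G$ is admissible.
\end{lemma}
\begin{proof}
The group $H$ lies in $\GL_1\times\GL_3$, $\GO_2\times\GL_2$ or $\GO_3\times\GL_1$, according to the rank of $Q$. So $\bJ(G)\le18\cdot72=1296$ and $\nu(H)\le360$. This suffices for $\iota=2$. Let $\iota=1$ and $J(G)>5040$. By Lemma \ref{l:72} we have $\bJ(H)>4$.

If the rank is $1$, then $\tau_P\ge7$ and $N\le4$. The singularity is compound Du Val, so $H$ preserves a plane cubic, and $\nu(H)\le216$. If the rank is $2$, then $H$ acts on the singular line of $Q$ as a polyhedral group, which has no invariant cubic form. So the equation is $xy+f(z,t)$ with $f$ of multiplicity at least $4$. Then $\tau_P\ge8$, $N\le4$ and $\nu(H)\le240$. Both cases give $J(G)\le3840$.

So the rank is $3$, and $H/Z(H)$ is $\A_4$ or $\SS_4$ by Lemma \ref{l:A5}. Then $J(G)\le24N^2\le7776$, and $N\ge15$. By Lemma \ref{l:count}, the orbit of $P$ is Galois invariant and the local equation is $q(x_1,x_2,x_3)+y^3$. By Lemma \ref{l:solv}, there is a non-trivial element $z\in Z(G)\subset H$. It has eigenvalues $(\lambda,\lambda,\lambda,\mu)$ with $\lambda^2=\mu^3$. Lemma \ref{l:bezout} forces $\lambda=1$. So $\mu$ is a primitive cube root of unity, and it is the same at all points of the orbit. Hence $\sqrt{-3}\in\kk$, and (B) holds.
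\end{proof}

\subsection{Nodes}
Let $Q\cong\P^1\times\P^1$. Let $Z\subset H$ be the subgroup acting on $T$ by scalars, and put $\bar H=H/Z$. Let $\bar H_0\subset\bar H$ be the subgroup preserving the rulings, with projections $\Delta_1,\Delta_2\subset\PGL_2$. Let $K_i\subset\bar H_0$ be the subgroup acting only on the $i$-th factor. Up to reordering there are three cases.
\begin{itemize}
\item[(I)] Neither $\Delta_i$ is polyhedral. Then $H$ normalizes a maximal torus of $\GO_4$, so $\bJ(H)\le8$.
\item[(II)] $\Delta_1$ is polyhedral and $K_1=1$. Then $\bar H_0\cong\Delta_2\cong\Delta_1$, and $|\bar H|\le120$.
\item[(III)] $\Delta_1$ is polyhedral and $K_1\supset\mumu_2^2$. Then $Z\neq1$, since $-1$ is a commutator of lifts of elements of $K_1$.
\end{itemize}

\begin{lemma}\label{l:V4}
If $\iota=2$, then \textup{(A)} holds.
\end{lemma}
\begin{proof}
The two quadrics defining $X$ give an $H$-invariant curve of bidegree $(2,2)$ on $Q$. In case (III) there is no such curve, since $\Delta_1$ permutes transitively the characters of $\mumu_2^2$ that occur in $H^0(\O_Q(2,2))$. So $J(G)\le9\cdot120$.
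\end{proof}

Now let $\iota=1$. Let $Y\to X$ be the blow up of $P$, with exceptional divisor $E\cong Q$. Let $h$ be the pull-back of $-K_X$, and put $L=h-2E$. Then
\[
h^0(L)=g-3,\qquad L^3=2g-18,\qquad L^2\cdot E=8.
\]
Let $\Lambda\subset E$ be the set of lines on $X$ through $P$. Since $X$ is an intersection of quadrics, the base locus of $|L|$ is the union of the proper transforms of these lines, and $\Lambda$ is cut out by quadrics in $\P(T)$. By \cite[Theorem 1.1]{Pr15}, the threefold $X$ contains no planes. Hence $\Lambda$ meets every line of $\P(T)$ in at most two points. If $\Lambda$ is finite, then $|\Lambda|\le8$.

\begin{lemma}\label{l:scalars}
One has $|Z|\le2g-4$. If $h^0(L-E)=0$, then $|Z|\le2$.
\end{lemma}
\begin{proof}
Choose a basis of $Z$-eigenvectors in $H^0(X,-K_X)$ adapted to the order of vanishing $w$ along $E$. Up to a common character, a scalar $\lambda$ acts on a basis element by $\lambda^w$. As $h-E$ is nef, we have $0\le(h-E)^2(h-wE)=2g-2-2w$. So the monomials of a quadric through $X$ have weights between $2$ and $2g-2$. If $h^0(L-E)=0$, the weights are between $2$ and $4$. If $|Z|$ exceeded the stated bound, the ideal of $X$ would be homogeneous for these weights, and $\Aut(X)$ would be infinite.
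\end{proof}

\begin{lemma}\label{l:nolines}
If $\Lambda=\varnothing$, then \textup{(A)} holds.
\end{lemma}
\begin{proof}
The system $|L|$ is free, so $g\ge9$. Since $L^2(L-E)<0$, we have $h^0(L-E)=0$. Thus $Z$ acts trivially on the image $W\subset\P^{g-4}$ of $Y$.

If $g\ge10$, then $W$ is a threefold of degree at least $g-6$. Comparing this with $L^3$, we see that $g=12$ and $Y\to W$ is birational. So $Z=1$ and $N\le6$. Then $\bJ(G)\le48$ in case (I), and $|G|\le720$ in case (II).

Let $g=9$. A connected component $f$ of a general fiber satisfies $-K_Y\cdot f=E\cdot f>0$, so $E\cdot f=2$ and $L^2\equiv4f$. Hence $W\subset\P^5$ is a surface of minimal degree $4$, and it is the quotient of $E$ by an involution. In particular, it is not a cone. It is not the Veronese surface, since $\iota=1$. So it is a smooth scroll, and its ruling gives a free pencil $|F|$ on $Y$ with $h^2\cdot F=4$.

The class of $F$ in $\Cl(X)$ is not a multiple of $K_X$, so it has a $\GG$-conjugate $F'\ne F$. Let $S$ be a general hyperplane section of $X$. It is a K3 surface, and $\Cl(X)$ embeds into its Picard group \cite{RS}. The two elliptic pencils satisfy $F\cdot F'\ge2$ on $S$. So $h-2F-2F'$ is orthogonal to $h$ and has non-negative square. By the Hodge index theorem it is zero, which contradicts $\iota=1$.
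\end{proof}

\begin{lemma}\label{l:polyh}
If $\Lambda\neq\varnothing$, then \textup{(A)} holds in cases \textup{(II)} and \textup{(III)}.
\end{lemma}
\begin{proof}
In case (III), the $K_1$-orbits on $\Lambda$ have at most two points. So $K_1\cong\mumu_2^2$, and $\Lambda$ projects onto the six points of the first factor that have non-trivial stabilizer in $K_1$. Then $\Lambda$ is finite, so it has exactly six points. They lie over three distinct points of the second factor. The group $K_2$ fixes these points, so $K_2=1$ and $|\bar H|\le24$.

Suppose that $\bar H_0\cong\A_5$ in case (II). Its orbits on $Q$ have at least $12$ points, so $\Lambda$ contains an invariant curve of bidegree at most $(2,2)$. Such a curve exists only if the actions on the two factors are isomorphic. Then $T$ splits as $3+1$, and Lemma \ref{l:A5} applies.

In the other cases $H$ is solvable and $|\bar H|\le48$, so $\bJ(G)\le18\cdot48$. Lemmas \ref{l:count} and \ref{l:scalars} give $|G|\le48N(2g-4)\le8640$. If $J(G)>5040$, then Lemma \ref{l:solv}(1) gives $J(G)\le|G|/2$, a contradiction.
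\end{proof}

\begin{lemma}\label{l:monom}
If $\Lambda\neq\varnothing$, then \textup{(A)} holds in case \textup{(I)}.
\end{lemma}
\begin{proof}
We have $\bJ(G)\le144$. Suppose that $J(G)>5040$. By Lemma \ref{l:72}, we have $N\ge10$ and $\bJ(H)>4$. So $T$ is irreducible, and $H/B$ is the full Weyl group of order $8$, where $B$ is the intersection of $H$ with the maximal torus.

The center of $G$ is trivial. Indeed, a central element outside $H$ would give $\bJ(G)\le72$. A non-trivial central element in $H$ is a scalar, which contradicts Lemma \ref{l:bezout}. By Lemma \ref{l:solv}(2) we get $64N^2>10\,080$, so $N\ge13$ and $g\le8$. By Lemma \ref{l:solv}(1), there is a normal abelian subgroup of order at least $3$. So $8N|B|=|G|>3\cdot5040$, and $|B|>105$. Lemma \ref{l:scalars} shows that $\bar B=B/Z$ has order greater than $8$.

Let $(s,t)$ be toric coordinates on $Q$. The Weyl group inverts and interchanges them. So together with $(s,t)$ the group $\bar B$ contains $(t,s)$ and $(s^2,1)$. If $\Lambda$ had a point not fixed by the torus, then the elements $(s,1)\in\bar B$ would form a group of order at most $2$, giving $|\bar B|\le8$. Hence $\Lambda$ consists of the four torus fixed points.

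The image of $H^0(Y,L)$ in $H^0(\O_Q(2,2))$ therefore lies in the span of $1,s^{\pm1},t^{\pm1}$. These five characters are distinct on $\bar B$, and $\Lambda$ is finite, so the image contains $s^{\pm1}$ and $t^{\pm1}$. Thus two general members of $|L|$ meet in the four lines, each with multiplicity one, and in a moving residual cycle $R$. We compute
\[
(L-E)\cdot R=(2g-26)+4\cdot2<0.
\]
So $h^0(L-E)=0$, and $|Z|\le2$.

Now $H^0(X,-K_X)$ has a basis of $B$-eigenvectors whose leading terms at $P$ are weight vectors of the torus. Their $(s,t)$-weights are among $(0,0)$, $(\pm\frac12,\pm\frac12)$, $(\pm1,0)$ and $(0,\pm1)$. The ideal of $X$ is not homogeneous for these weights, as $\Aut(X)$ is finite. So some $B$-semi-invariant quadric through $X$ has two monomials whose weights differ by $(a,b)\ne0$, where $|a|+|b|\le4$.

The ratio of these monomials gives a character of the maximal torus that is trivial on $B$. Dividing it by its image under the rotation of order $4$, we see that $s^{a+b}t^{b-a}$ is trivial on $\bar B$. So is the rotated character $s^{a-b}t^{a+b}$. Hence $|\bar B|\le(a+b)^2+(a-b)^2\le32$ and $|B|\le64$, a contradiction.
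\end{proof}

\section{Proof of the main theorems}\label{s:proof}

\subsection{Upper bounds}
\begin{proof}[Proof of Proposition \ref{prop:main}]
We regularize the action of $G$, resolve singularities, and run the equivariant Minimal Model Program over $\kk$. If the resulting Mori fiber space has a base of positive dimension, we apply Lemmas \ref{l:conic} and \ref{l:dP}. A non-Gorenstein Fano threefold is covered by Proposition \ref{p:nonGor}. Lemmas \ref{l:low}, \ref{l:56}, \ref{l:smooth} and \ref{l:rho} cover all Gorenstein Fano threefolds except those of \S\ref{s:sing}. For these we use Lemmas \ref{l:inf}, \ref{l:degen}, \ref{l:V4}, \ref{l:nolines}, \ref{l:polyh} and \ref{l:monom}.
\end{proof}

For a field $K$ of characteristic $0$, the group $\A_5$ embeds into $\PGL_2(K)$ if and only if $\sqrt5\in K$ and $-1$ is a sum of two squares in $K$; see \cite{Be10}. As $\kk$ is algebraically closed in $\kk(X)$, case (D) implies $\sqrt5\in\kk$. Together with the weak bound of Theorem \ref{thm:PS}, this gives the upper bounds in Theorem \ref{thm:main}. The bound in Theorem \ref{thm:irr} is part of Proposition \ref{prop:main}.

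If $-1$ is not a sum of two squares in $\kk$, then the same holds in $\kk(\P^3)$, and $\sqrt{-3}\notin\kk$. So finite subgroups of $\Cr_3(\kk)$ satisfy (A) or (C). This gives the remaining upper bound in Theorem \ref{thm:Cr}.

\subsection{Examples and a concluding remark}
\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:Cr} and \ref{thm:irr}]
It remains to attain the bounds. Let $\mathcal C$ be the conic $x^2+y^2+z^2=0$. The group $\Aut(\mathcal C)=\SO_3(\kk)$ contains $\SS_4$, and it contains $\A_5$ if $\sqrt5\in\kk$. The threefold $\mathcal C^3$ is rational over $\kk$ if $-1$ is a sum of two squares.

The group $\A_5^3\rtimes\SS_3$ has $J=1\,296\,000$ and $\bJ=10\,368$; this is the example of \cite{PS17}. The group $\SS_4^3\rtimes\SS_3$ has order $82\,944$. Its largest abelian subgroups have order $64$, so $\bJ=1296$.

The groups in the next three examples have no non-trivial normal abelian subgroups. If $\sqrt{-3}\in\kk$, the reflection group number $32$ of \cite{ST} gives $\PSp_4(\F_3)\subset\PGL_4(\kk)$, of order $25\,920$. If $\sqrt5\in\kk$, the Coxeter group of type $H_4$ gives $\A_5^2\rtimes\mumu_2\subset\PGL_4(\kk)$, of order $7200$. Over any $\kk$, the group $\SS_7$ of order $5040$ acts on the smooth Fano threefold
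\begin{equation}\label{eq:S7}
\textstyle\bigl\{\sum x_i=\sum x_i^2=\sum x_i^3=0\bigr\}\subset\P^6 .
\end{equation}

Finally, let $\kk$ be algebraically closed, and let $a(u,v)$ be the invariant of degree $12$ of the binary icosahedral group. It has no multiple roots. Consider the del Pezzo fibration of degree $2$ given by
\[
a(u,v)\,w^2=x^3y+y^3z+z^3x
\]
in a $\P(1,1,1,2)$-bundle over $\P^1$. It is a member $X_6$ of the series studied by Krylov \cite{Kr}, who proved that $X_n$ is not rational for $n\ge3$. The group $\A_5\times\PSL_2(\F_7)$ acts on it faithfully and has $J=10\,080$.
\end{proof}

\begin{remark}\label{rem:open}
Suppose that $\kk$ contains neither $\sqrt5$ nor $\sqrt{-3}$. The Segre cubic is rational over $\Q$ and has an action of $\SS_6$, so $720\le J(\Cr_3(\kk))\le5040$. We do not determine the exact value. The extremal threefold \eqref{eq:S7} is not rational \cite{Be12}, so it does not show that the upper bound is attained for the Cremona group.
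\end{remark}

\begin{thebibliography}{PS17}
\bibitem[At]{At} J.~Conway, R.~Curtis, S.~Norton, R.~Parker, R.~Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.
\bibitem[Be10]{Be10} A.~Beauville, Finite subgroups of $\PGL_2(K)$, \emph{Contemp. Math.} 522 (2010).
\bibitem[Be12]{Be12} A.~Beauville, Non-rationality of the symmetric sextic Fano threefold, in \emph{Geometry and arithmetic}, EMS, 2012.
\bibitem[Bi21]{Bi21} C.~Birkar, Singularities of linear systems and boundedness of Fano varieties, \emph{Ann. of Math.} 193 (2021).
\bibitem[Bi24]{Bi24} C.~Birkar, On connectedness of non-klt loci of singularities of pairs, \emph{J. Differential Geom.} 126 (2024).
\bibitem[CG]{CG} H.~Clemens, P.~Griffiths, The intermediate Jacobian of the cubic threefold, \emph{Ann. of Math.} 95 (1972).
\bibitem[DI]{DI} I.~Dolgachev, V.~Iskovskikh, Finite subgroups of the plane Cremona group, \emph{Progr. Math.} 269 (2009).
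\bibitem[DK]{DK} O.~Debarre, A.~Kuznetsov, Gushel--Mukai varieties: classification and birationalities, \emph{Algebr. Geom.} 5 (2018).
\bibitem[FL]{FL} R.~Friedman, R.~Laza, Deformations of singular Fano and Calabi--Yau varieties, arXiv:2203.04823.
\bibitem[FS]{FS} S.~Filipazzi, R.~Svaldi, On the connectedness principle and dual complexes for generalized pairs, \emph{Forum Math. Sigma} 11 (2023).
\bibitem[IJL]{IJL} M.~Iwai, C.~Jiang, H.~Liu, Miyaoka type inequality for terminal threefolds with nef anti-canonical divisors, \emph{Sci. China Math.} 68 (2025).
\bibitem[IP]{IP} V.~Iskovskikh, Yu.~Prokhorov, \emph{Fano varieties}, Springer, 1999.
\bibitem[Is]{Is} I.~M.~Isaacs, \emph{Finite group theory}, AMS, 2008.
\bibitem[JR]{JR} P.~Jahnke, I.~Radloff, Gorenstein Fano threefolds with base points in the anticanonical system, \emph{Compos. Math.} 142 (2006).
\bibitem[KPS]{KPS} A.~Kuznetsov, Yu.~Prokhorov, C.~Shramov, Hilbert schemes of lines and conics and automorphism groups of Fano threefolds, \emph{Jpn. J. Math.} 13 (2018).
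\bibitem[Kr]{Kr} I.~Krylov, Birational geometry of del Pezzo fibrations with terminal quotient singularities, \emph{J. London Math. Soc.} 97 (2018).
\bibitem[MP]{MP} D.~Markushevich, Yu.~Prokhorov, Exceptional quotient singularities, \emph{Amer. J. Math.} 121 (1999).
\bibitem[Na]{Na} Y.~Namikawa, Smoothing Fano 3-folds, \emph{J. Algebraic Geom.} 6 (1997).
\bibitem[Pr12]{Pr12} Yu.~Prokhorov, Simple finite subgroups of the Cremona group of rank 3, \emph{J. Algebraic Geom.} 21 (2012).
\bibitem[Pr13]{Pr13} Yu.~Prokhorov, $G$-Fano threefolds, II, \emph{Adv. Geom.} 13 (2013).
\bibitem[Pr15]{Pr15} Yu.~Prokhorov, On $G$-Fano threefolds, \emph{Izv. Math.} 79 (2015).
\bibitem[Pr19]{Pr19} Yu.~Prokhorov, Rationality of Fano threefolds with terminal Gorenstein singularities, I, \emph{Proc. Steklov Inst. Math.} 307 (2019).
\bibitem[PS16]{PS16} Yu.~Prokhorov, C.~Shramov, Jordan property for Cremona groups, \emph{Amer. J. Math.} 138 (2016).
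\bibitem[PS17]{PS17} Yu.~Prokhorov, C.~Shramov, Jordan constant for Cremona group of rank 3, \emph{Mosc. Math. J.} 17 (2017).
\bibitem[Re]{Re} M.~Reid, Young person's guide to canonical singularities, \emph{Proc. Sympos. Pure Math.} 46 (1987).
\bibitem[RS]{RS} G.~Ravindra, V.~Srinivas, The Grothendieck--Lefschetz theorem for normal projective varieties, \emph{J. Algebraic Geom.} 15 (2006).
\bibitem[Se]{Se} J.-P.~Serre, A Minkowski-style bound for the orders of the finite subgroups of the Cremona group of rank 2 over an arbitrary field, \emph{Mosc. Math. J.} 9 (2009).
\bibitem[ST]{ST} G.~Shephard, J.~Todd, Finite unitary reflection groups, \emph{Canad. J. Math.} 6 (1954).
\bibitem[St]{St} J.~Steenbrink, Vanishing theorems on singular spaces, \emph{Ast\'erisque} 130 (1985).
\bibitem[Xu]{Xu} J.~Xu, A remark on the rank of finite $p$-groups of birational automorphisms, \emph{C. R. Math. Acad. Sci. Paris} 358 (2020).
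\bibitem[Ya]{Ya} E.~Yasinsky, The Jordan constant for Cremona group of rank 2, \emph{Bull. Korean Math. Soc.} 54 (2017).
\bibitem[Za]{Za} A.~Zaitsev, Jordan constants of Cremona group of rank 2 over fields of characteristic zero, arXiv:2402.02177.
\end{thebibliography}

\end{document}
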